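# Lower bounds for multipliers of periodic points of entire functions and polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bergweiler and Liu on multipliers of periodic points of arbitrary transcendental entire functions, and we answer their three problems on polynomials. In particular, for n ≥ 2, the n-th iterate of every polynomial of degree d has a fixed point whose multiplier has modulus at least dⁿ − O(n²d log d). Bergweiler's conjectured bound dⁿ is false. We also prove his conjecture on the sharp constant 2ⁿ in the associated normality criterion.

## 1. Known results and new results

Write $f^n$ for the $n$-th iterate, $M(r,f)$ and $m(r,f)$ for the maximum and minimum modulus, and $B(a,r)$ for an open disc.

### Entire functions

A transcendental entire function has repelling periodic points of every period $n\ge2$ [1], and their multipliers are unbounded [2]. For $f$ in the Eremenko–Lyubich class and $0<\alpha<1$, a theorem of Langley and Zheng [9] gives fixed points $\xi_k\to\infty$ of $f^n$ with
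$$|(f^n)'(\xi_k)|>c\log M(\alpha|\xi_k|,f^n),\tag{1}$$
where $c>0$ is absolute. Bergweiler and Liu [4] conjectured such a bound for all transcendental entire $f$ when $n\ge2$. They proved it, with $\alpha=1-o(1)$ and some $c>0$, assuming that every interval $(r,br)$ with $r$ large contains a $\rho$ with $m(\rho,f)\le a$.

**Theorem 1.** *Let $n\ge2$ and let $f_1,\dots,f_n$ be transcendental entire functions. Put $F=f_n\circ\dots\circ f_1$ and $\mathcal M=M(\cdot,f_n)\circ\dots\circ M(\cdot,f_1)$. There are fixed points $\xi_k\to\infty$ of $F$ and radii $t_k\sim|\xi_k|$ such that*
$$\frac{|F'(\xi_k)|}{\log\mathcal M(t_k)}\to\infty .$$
*If $f_1=\dots=f_n=f$, the $\xi_k$ can be chosen to have exact period $n$.*

Since $\mathcal M(t)\ge M(t,F)$, this proves (1) for every $f$, every $\alpha<1$ and every $c$. For $f=e^z$, (1) fails when $\alpha>1$; see [4, §1].

### Polynomials

Let $\Lambda(p)$ be the largest modulus of a multiplier of a finite fixed point of a polynomial $p$ of degree $d\ge2$. For $n\ge2$, Bergweiler conjectured that $\Lambda(p^n)\ge2^n$, and even that $\Lambda(p^n)\ge d^n$. These are Conjectures B and C of [3], and the second is Problem 3 of [4]. The following was known.

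- The bound $2^n$ holds for $n=2$ [3].
- Unless $p$ is conjugate to $z^d$, one has $\Lambda(p^n)>d^n$ for some $n$ (Eremenko and Levin [5]).
- For fixed $p$, one has $\Lambda(p^n)\ge(1-o(1))d^n$ as $n\to\infty$. This follows from the approximations of the Lyapunov exponent by Okuyama [10] and by Gauthier, Okuyama and Vigny [7], whose constants depend on $d$ and $p$.
- Huguin [8] bounded $\Lambda(p^2)$ below in terms of the escape rates of the critical points.

**Theorem 2.** *(a) There is an absolute constant $C$ such that, for all $d,n\ge2$ and every polynomial $p$ of degree $d$,*
$$\Lambda(p^n)\ge d^n-Cn^2d\log d.$$
*(b) If $d,n\ge3$ are both odd, there is a real polynomial $p$ of degree $d$ with $\Lambda(p^n)<d^n$.*

So Conjecture C is false but asymptotically true: $\inf_p\Lambda(p^n)\sim d^n$ whenever $d^n\to\infty$ with $n\ge2$. We do not decide the exact inequality when $d\ge3$ and $dn$ is even.

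**Theorem 3.** *For all $d,n\ge2$ and every polynomial $p$ of degree $d$, we have $\Lambda(p^n)\ge2^n$. Consequently, for $K<2^n$, the holomorphic functions $f$ on a given plane domain that satisfy $|(f^n)'(\xi)|\le K$ at all fixed points of $f^n$ form a normal family.*

The second statement is Conjecture A of [3]. It follows from the first by [3, Theorem 2]. The family $\{az^2\}$ shows that it is sharp.

Let $\operatorname{cv}(p)$ be the number of finite critical values. If $d>2\operatorname{cv}(p)$, then $p$ has a repelling fixed point [4, Proposition 4.1]. Problem 1 of [4] asks for a lower bound for $\Lambda(p)$, depending only on $d$ and $\operatorname{cv}(p)$, that exceeds $1$ in this range. Problem 2 asks whether $\Lambda(p)\ge(1-\varepsilon)d$ when $\operatorname{cv}(p)/d$ is small.

**Theorem 4.** *Let $\lambda(d,k)=\inf\{\Lambda(p):\deg p=d,\ \operatorname{cv}(p)\le k\}$. There are absolute constants $c,C>0$ such that:*

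*(a) $\lambda(d,k)\ge cd/k$;*

*(b) $\lambda(d,k)>1$ if $d>2k$;*

*(c) for each $k\ge2$, $\lambda(d,k)\le Cd/k$ for all large $d\equiv1\pmod k$.*

So Problem 1 has a positive answer, the correct order is $d/k$, and Problem 2 has a negative answer.

### A Harnack estimate

We use the following estimate from the proof of [4, Lemma 2.6], where the method is credited to Eremenko.

**Lemma 1.** *Let $h$ be holomorphic near $\overline B(x,r)$, with $|h|>1$ in $B(x,r)$. If $|y-x|=r$ and $|h(y)|=1$, then $\log|h(x)|\le2r|h'(y)|$.*

*Proof.* Harnack's inequality gives $\log|h(z)|\ge\frac{r-|z-x|}{2r}\log|h(x)|$. Let $z\to y$ radially. ∎

## 2. Proof of Theorem 1

We build periodic points from chains of inverse branches at points of non-normality, as in [2, 6]. The new ingredient is a configuration of three points at which the outer function is strongly expanding, two of which may collide.

In this section the objects depend on a suppressed index $k\to\infty$, and we pass to subsequences freely. Constants in $\lesssim$ and $O(\cdot)$ are independent of $k$. For transcendental $f$ and $\beta>1$, recall that $M(\beta r,f)/M(r,f)\to\infty$ and $\log M(r,f)/\log r\to\infty$. We need two more classical facts. Put $h^\#=|h'|/(1+|h|^2)$.

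**(Z) Zalcman's lemma.** Let $h$ be a sequence of entire functions, and suppose that $s\,h^\#(a)\to\infty$. Then there are $b=a+o(s)$ and $0<\rho\le1/h^\#(a)$ such that $h(b+\rho x)$ converges locally uniformly to a nonconstant entire function.

To obtain this form, put $\eta=(s/h^\#(a))^{1/2}$. Let $b$ maximize $(\eta-|z-a|)h^\#(z)$ on $\overline B(a,\eta)$, put $\rho=1/h^\#(b)$, and apply Marty's theorem.

**(N) Nevanlinna's ramification theorem.** Let $H$ be nonconstant and entire, and let the values $a_j\in\mathbb C$ be distinct. If all $a_j$-points of $H$ have multiplicity at least $m_j$, then $\sum(1-1/m_j)\le1$. In particular, at most two values have no simple preimage.

**Lemma 2.** *Let $h$ be a sequence of entire functions and $L$ a sequence of positive numbers with*
$$|h(0)|\le1,\qquad m(1,h)\le1,\qquad \log M(2,h)\gtrsim L.$$
*Call a sequence $y$ converging in $\mathbb C$ steep if $|h(y)|=1$ and $|h'(y)|\gtrsim L$. Along a subsequence, one of the following holds.*

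*(i) There are three steep sequences with distinct limits.*

*(ii) There are two steep sequences with distinct limits, and $\log|h|\gtrsim L$ on each compact subset of $\{0<|\zeta|<1\}$.*

*Proof.* Put $u=L^{-1}\log^+|h|$. We may assume that the sets $\{|h|\le1\}$ converge in the sense of Kuratowski to a closed set $X$. It contains $0$ and a point of the unit circle. We may also assume that $\sup_Uu$ converges in $[0,\infty]$ for each rational disc $U$. Let $Y$ be the complement of the union of the discs for which this limit is $0$.

The set $Y$ is infinite. Otherwise $u\to0$ on some circle $|\zeta|=r>2$, contradicting the maximum principle.

By Harnack's inequality, each component of $\mathbb C\setminus X$ either misses $Y$ or lies in $Y$. In the latter case $u\gtrsim1$ on its compact subsets. Thus $\partial Y\subset X\cap Y$. If $Y\ne\mathbb C$, then $\partial Y$ is infinite, since a finite set does not separate the plane. Hence either $X\cap Y$ has at least three points, or $Y=\mathbb C$ and $X$ consists of $0$ and one point of the unit circle.

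Given $\zeta\in X\cap Y$ and $\varepsilon>0$, choose $x\in B(\zeta,\varepsilon)$ with $u(x)\gtrsim1$. Let $y$ be a point of $\{|h|\le1\}$ nearest to $x$. Eventually $|x-y|\le2\varepsilon$, and Lemma 1 gives $|h'(y)|\gtrsim L$. So there are steep sequences with limits arbitrarily near each point of $X\cap Y$. The two cases give (i) and (ii). ∎

**Lemma 3.** *Let $f$ be transcendental entire. Let $R\ge t\to\infty$ with $m(R,f)\le1$, and put $L=\log M(R,f)$. Along a subsequence there are points $w_1,w_2,w_3$ with*
$$|f(w_j)|=t,\qquad w_j/R\to\omega_j\in\mathbb C,\qquad \omega_3\notin\{\omega_1,\omega_2\},$$
*such that $A_j=|f'(w_j)|/t$, $s_1=s_2=|w_1-w_2|$ and $s_3=R$ satisfy*
$$A_js_j\to\infty,\qquad A_j\sqrt{s_jR}\gtrsim L.\tag{2}$$

*Proof.* Since $\log t=o(L)$, Lemma 2 applies to $f(R\zeta)/t$. In case (i) we are done, with $s_j\asymp R$ and $A_jR\gtrsim L$.

In case (ii), a steep sequence with nonzero limit gives $w_3$. Put
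$$\sigma=\max\{|w|:\ |w|\le R/2,\ |f(w)|\le t\},\qquad L'=\log\frac{M(2\sigma,f)}t.$$
Then $\sigma\to\infty$ and $\sigma=o(R)$. The function $\log|f/t|$ is positive and harmonic for $\sigma<|w|\le R/2$, and it is $\gtrsim L$ on $|w|=R/2$. Comparison with a multiple of $\log(|w|/\sigma)$ gives $L'\gtrsim L/\log(R/\sigma)$. Also $M(\sigma,f)\ge t$, so $L'\to\infty$.

Apply Lemma 2 to $f(\sigma\zeta)/t$ and $L'$. In either case we obtain $w_1,w_2=O(\sigma)$ with $|w_1-w_2|\asymp\sigma$ and $A_j\sigma\gtrsim L'$. Thus $\omega_1=\omega_2=0$ and $A_js_j\to\infty$. Finally,
$$A_j\sqrt{s_jR}\gtrsim L\,\frac{\sqrt{R/\sigma}}{\log(R/\sigma)}\gtrsim L\qquad(j=1,2).\qquad∎$$

*Proof of Theorem 1.* Fix $\varepsilon>0$. By the Casorati–Weierstrass theorem there are radii $R\to\infty$ with $m(R,f_n)\le1$. Define $t_1,\dots,t_n$ by $t_n=R$ and $M(t_i,f_i)=t_{i+1}$, and write $t=t_1$. Then $t\to\infty$ and $t_{i+1}/t_i\to\infty$. Put
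$$L=\log M(R,f_n)=\log\mathcal M(t),\qquad g_i(\zeta)=f_i(t_i\zeta)/t_{i+1}\quad(1\le i<n).$$

**Step 1: points of non-normality.** By a diagonal argument and Marty's theorem, we may assume that there are closed sets $S_i$ with two properties. The sequence $g_i$ is normal off $S_i$, and every point of $S_i$ is a limit of points at which $g_i^\#\to\infty$.

Since $g_i\to0$ locally uniformly in $B(0,1)$, the set $S_i$ misses $B(0,1)$. Moreover, $S_i\cap B(0,1+\varepsilon)$ is infinite. Otherwise Vitali's theorem would give $g_i\to0$ on a circle $|\zeta|=r>1$, contradicting $M(1,g_i)=1$.

**Step 2: the outer function.** Apply Lemma 3 to $f_n$. By (Z), there are $b_j=w_j+o(s_j)$ and $\rho_j\le2/A_j$ such that
$$f_n(b_j+\rho_jx)/t\to H_j(x)\qquad(j=1,2,3),\tag{3}$$
with $H_j$ nonconstant and entire. We may assume that each $b_j/t$ converges in $\widehat{\mathbb C}$.

By (N), we can choose $\zeta_1\in S_1\cap B(0,1+\varepsilon)$ that differs from these three limits and has a simple preimage under every $H_j$. On a fixed disc $U$ centred at $\zeta_1$ there are then holomorphic maps $\psi_j$ with
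$$f_n(\psi_j(z))=tz,\qquad \psi_j=b_j+O(\rho_j)=w_j+o(s_j),\qquad|\psi_j'|\lesssim1/A_j.$$

**Step 3: the inner functions.** Given $\zeta_i\in S_i$, (Z) provides $a_i\to\zeta_i$ and $\tau_i\to0$ such that $g_i(a_i+\tau_ix)$ converges to a nonconstant entire function $G_i$. If $i\le n-2$, choose $\zeta_{i+1}\in S_{i+1}$ with a simple preimage under $G_i$. On a fixed neighbourhood of $\zeta_{i+1}$ we obtain a branch $\phi_i$ of $g_i^{-1}$ with $\phi_i\to\zeta_i$ and $\phi_i'\to0$ uniformly.

**Step 4: the remaining link.** We claim that, for some $j\in\{1,2,3\}$ and some fixed $\kappa>0$, there is a branch $\chi$ of $g_{n-1}^{-1}$ on $B(w_j/R,\kappa s_j/R)$ such that, uniformly,
$$\chi\to\zeta_{n-1},\qquad|\chi'|=o\bigl(\sqrt{R/s_j}\bigr).$$
If some $\omega_j$ has a simple preimage under $G_{n-1}$, this follows as in Step 3, because $s_j\lesssim R$.

Otherwise (N) forces $\omega_1=\omega_2$. Since $\frac12+\frac23>1$, it also forces $\omega_1$ to have a preimage $x_0$ of multiplicity exactly two. In a fixed neighbourhood of $x_0$ we can write
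$$g_{n-1}(a_{n-1}+\tau_{n-1}x)=v+\theta(x)^2.$$
Here $v\to\omega_1$ is the local critical value, and $\theta$ converges to a univalent function vanishing at $x_0$. For $j=1$ or $j=2$ we have $|w_j/R-v|\ge s_j/(2R)$. The claim then holds with $\kappa=1/4$ and
$$\chi(\omega)=a_{n-1}+\tau_{n-1}\,\theta^{-1}\bigl(\sqrt{\omega-v}\bigr).$$

**Step 5: the fixed point.** The map
$$\Phi=\phi_1\circ\dots\circ\phi_{n-2}\circ\chi\circ(\psi_j/R)$$
is eventually defined on $U$. It converges uniformly to $\zeta_1$ and satisfies $F(t\Phi(z))=tz$. By (2),
$$|\Phi'|=o\Bigl(\frac1{A_j\sqrt{s_jR}}\Bigr)=o(1/L).$$
By Rouché's theorem, $\Phi$ has a fixed point $z\to\zeta_1$. Then $\xi=tz$ is fixed by $F$, and $|F'(\xi)|/L\to\infty$. As $1\le|\zeta_1|<1+\varepsilon$, a diagonal choice with $\varepsilon\to0$ proves the first assertion.

**Step 6: the exact period.** Suppose that all $f_i=f$. For $1\le m\le n-2$ we have $f^m(\xi)/t_{m+1}\to\zeta_{m+1}\ne0$, so $f^m(\xi)\ne\xi$. When $n\ge3$, this excludes every proper divisor of $n$.

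Let $n=2$, and suppose that $f(\xi)=\xi$ along a subsequence. Then $\xi=\psi_j(z)$, so $|\xi-b_j|\lesssim\rho_j$. The choice of $\zeta_1$ gives $|\xi-b_j|\gtrsim t+|b_j|$. Hence $\overline B(0,t)\subset B(b_j,O(\rho_j))$. Now (3) gives $M(t,f)=O(t)$, a contradiction. ∎

## 3. A product inequality for polynomials

In the rest of the paper, implied constants are absolute unless we are working along a sequence.

We recall some classical facts. Let $X$ be a continuum of capacity $\kappa>0$, with Green function $g_X$. By the area and growth theorems for univalent functions [11, Chapter 1], $X$ lies in a closed disc of radius $2\kappa$ and has area at most $\pi\kappa^2$. Moreover,
$$\operatorname{dist}(z,X)\ge4\kappa\sinh^2(g_X(z)/2)\ge\kappa\,g_X(z)^2.\tag{4}$$

Let $q$ be a polynomial of degree at most $d$ with $|q|\le T$ on $X$. The Bernstein–Walsh inequality $|q|\le Te^{dg_X}$ and (4) give $|q|\le e^2T$ within distance $4\kappa/d^2$ of $X$. Cauchy's estimates then give $|q'|\le2d^2T/\kappa$ on $X$, and
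$$|q'|\le3d^2T/\kappa,\qquad|q''|\le2d^4T/\kappa^2\qquad\text{within distance }\kappa/d^2\text{ of }X.\tag{5}$$

Let $p$ be monic of degree $d$, and put
$$N=d^n,\qquad s=n(d-1)\le N/2,\qquad\Lambda=\Lambda(p^n),\qquad Q(z)=p^n(z)-z.$$
In proving lower bounds we may assume, by continuity, that the zero set $Z$ of $Q$ consists of $N$ distinct points. We may also assume that $\Lambda\le N$.

Let $\mathcal C$ be the list of critical points, repeated according to multiplicity. Put
$$G=\lim_{m\to\infty}d^{-m}\log^+|p^m|,\qquad\gamma=\max_{c\in\mathcal C}G(c).$$
For $t\ge\gamma$, the set $E_t=\{G\le t\}$ is a continuum of capacity $e^t$ with Green function $(G-t)^+$, and $p(E_t)=E_{dt}$. The set $E=E_\gamma$ contains $\mathcal C$ and $Z$. Since $p(E)$ lies in a disc of radius $2e^{d\gamma}$,
$$|p'|\le4d^2e^{(d-1)\gamma}\quad\text{on }E.\tag{6}$$

We start from the resultant identity $\prod_{\xi\in Z}|p'(\xi)/d|=\prod_{c\in\mathcal C}|Q(c)|$. Identities of this kind also underlie [7, 10]. The difficulty is that $Q(c)$ can vanish. However, $Q'(c)=-1$.

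Let $\xi(c)$ be a point of $Z$ nearest to $c$. In the sum $Q'(c)=\sum_\xi\prod_{\eta\ne\xi}(c-\eta)$, the term omitting $\xi(c)$ is the largest. Hence
$$Q^*(c):=\prod_{\xi\ne\xi(c)}|c-\xi|\ge\frac1N.\tag{7}$$

Choose any sublist $\mathcal C_0\subset\mathcal C$. From the array $(|c-\xi|)_{c\in\mathcal C,\,\xi\in Z}$, delete the entries $(c,\xi(c))$ with $c\in\mathcal C_0$. Let $Q_c$ and $P(\xi)$ be the products of the remaining entries in row $c$ and in column $\xi$. Thus $Q_c=Q^*(c)$ for $c\in\mathcal C_0$, and $Q_c=|Q(c)|$ otherwise.

Let $S_0=\{\xi(c):c\in\mathcal C_0\}$, and let $S$ be the union of the cycles meeting $S_0$. Then $|S|\le s$, and $P(\xi)=|p'(\xi)|/d$ for $\xi\notin S_0$. Since $p$ permutes $Z\setminus S$, the chain rule gives
$$\prod_{\xi\notin S}P(\xi)^n=\prod_{\xi\notin S}\frac{|(p^n)'(\xi)|}N\le\Bigl(\frac\Lambda N\Bigr)^{N-s}.$$
Therefore
$$\Bigl(\frac\Lambda N\Bigr)^{(N-s)/n}\ \ge\ \frac{\prod_{c\in\mathcal C}Q_c}{\prod_{\xi\in S}P(\xi)}.\tag{8}$$

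## 4. Proof of Theorem 2

### Part (a)

Both products in (8) can be large when critical points escape. We show that the numerator compensates for the denominator, even when $n=2$.

Conjugate by a translation so that $p(0)=0$, and put $T=8e^\gamma$. Then $E_t\subset\overline B(0,4e^t)$ for $t\ge\gamma$. In particular, $Z\subset\overline B(0,T/2)$.

**Step 1: far critical values.** Put
$$\mathcal C_\infty=\{c\in\mathcal C:|p(c)|>T\},\qquad\Gamma=\sum_{c\in\mathcal C_\infty}G(c).$$
For $c\in\mathcal C_\infty$ we have $dG(c)>\gamma+\log2$. Thus $|p(c)|\le4e^{dG(c)}$, and (4) gives
$$|Q(c)|\ge\operatorname{dist}(p^n(c),E)\ge\tfrac14e^{NG(c)}.\tag{9}$$
If a critical point with $G(c)=\gamma$ is not in $\mathcal C_\infty$, then (4), applied to $p(c)$ and $E$, gives $((d-1)\gamma)^2\le8$. So in all cases
$$(d-1)\gamma\le d\,\Gamma+3.\tag{10}$$

**Step 2: the components of a lemniscate.** Let $X$ range over the components of $p^{-1}(\overline B(0,T))$. Let $d_X$ be the degree of $p$ on $X$, and let $\kappa_X\le T^{1/d}\le T$ be the capacity of $X$. By the Riemann–Hurwitz formula, $X$ contains $d_X-1$ critical points.

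Consider the probability measure $d\nu=|p'|^2dA/(\pi T^2d_X)$ on $X$. Jensen's inequality gives
$$\int\log|p'|^{-2}\,d\nu\le\log\frac{\operatorname{area}X}{\pi T^2d_X}\le2\log\frac{\kappa_X}T.$$
Multiply by $-d_X/2$, sum over $X$, and substitute $y=p(x)$. Since $\prod_{p(x)=y}|p'(x)|=d^d\prod_c|p(c)-y|$, Step 1 gives
$$\sum_Xd_X\log\frac T{\kappa_X}\le d\log d+\sum_c\log(|p(c)|+T)\lesssim d\log d+d\,\Gamma.$$

For $c\notin\mathcal C_\infty$, let $X_c$ be the component containing $c$, and put $r_c=\kappa_{X_c}/(6d^2)$. Then
$$W:=\sum_{c\notin\mathcal C_\infty}\log\frac T{r_c}\lesssim d\log d+d\,\Gamma,\tag{11}$$
and all terms of this sum are positive. By (5), $|p'|\le T/(2r_c)$ within distance $r_c$ of $X_c$.

**Step 3: the deleted entries.** Take
$$\mathcal C_0=\{c\notin\mathcal C_\infty:|c-\xi(c)|<r_c\}.$$
By (7), $Q_c\ge r_c/(TN)$ for every $c\notin\mathcal C_\infty$. Together with (9), this yields
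$$\sum_c\log Q_c\ge N\Gamma-W-d\log(4N).\tag{12}$$

If $c\in\mathcal C_0$, then $|p|\le T/2+T/2$ on the segment from $\xi(c)$ to $c$. Hence $\xi(c)\in X_c$. It follows that all $c$ deleted from a given column $\xi\in S_0$ have the same radius $r_c=r$. If there are $l\ge1$ of them, Jensen's formula gives
$$P(\xi)\,r^l\le\prod_{c\in\mathcal C}\max(|\xi-c|,r)\le\max_{|z-\xi|=r}\frac{|p'(z)|}d\le\frac Tr.$$
Thus $P(\xi)\le(T/r)^{2l}$, and
$$\sum_{\xi\in S_0}\log P(\xi)\le2W.\tag{13}$$

**Step 4: the other points of $S$.** The assumption $\Lambda\le N$ lets us halve the exponent in (6). Put $q(z)=p(z)-z$. Since $|q|\le4e^{d\gamma}$ on $E$, (5) gives
$$|q''|\le K:=8d^4e^{(d-2)\gamma}$$
within distance $e^\gamma/d^2$ of $E$. Put $\rho=\sqrt{T/K}\le e^\gamma/d^2$, so that $K\rho=8d^2e^{(d-1)\gamma/2}$.

Suppose that $\xi\in Z$ and $|q'(\xi)|>2K\rho$. On the circle $|z-\xi|=\rho$,
$$|q(z)-q'(\xi)(z-\xi)|\le T+K\rho^2/2<|q'(\xi)|\rho.$$
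By Rouché's theorem, $p$ has a fixed point $\eta\in B(\xi,\rho)$. There $|q'(\eta)|>K\rho\ge8d^2$. So $|p'(\eta)|>d$, contrary to $\Lambda\le N$.

Hence $|p'(\xi)|\le17d^2e^{(d-1)\gamma/2}$ on $Z$. We have $|S\setminus S_0|\le(n-1)(d-1)$ and $(n-1)d^2\le N$. So (10) gives
$$\sum_{\xi\in S\setminus S_0}\log P(\xi)\le\tfrac12N\Gamma+O(nd\log d).\tag{14}$$

**Step 5: conclusion.** Insert (11)–(14) into (8). With an absolute constant $C_1$,
$$\frac N{2n}\log\frac N\Lambda\le\Bigl(C_1d-\frac N2\Bigr)\Gamma+C_1nd\log d.$$
If $N\ge2C_1d$, it follows that
$$\Lambda\ge N\exp\Bigl(-\frac{2C_1n^2d\log d}N\Bigr)\ge N-2C_1n^2d\log d.$$
Otherwise $N\le(N/d)^2<4C_1^2$, and the assertion is trivial once $C$ is large. ∎

### Part (b)

Let $T_d$ be the Chebyshev polynomial, $T_d(\cos\theta)=\cos d\theta$. Put $p=-aT_d$, with $a<1$ close to $1$.

For $a=1$ we have $p^n=-T_N$, because $d$ and $n$ are odd. The function $T_N(x)+x$ has strictly alternating signs at the $N+1$ points $\cos(j\pi/N)$, $0\le j\le N$. The same therefore holds for $x-p^n(x)$ when $a$ is close to $1$. So all $N$ fixed points of $p^n$ lie in $(-1,1)$. As $p$ permutes them, they lie in $[-a,a]$.

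The Chebyshev equation gives $(1-x^2)p'(x)^2=d^2(a^2-p(x)^2)$. For a fixed point $x_0$ of $p^n$, with orbit $x_i=p^i(x_0)$, we obtain
$$|(p^n)'(x_0)|^2=d^{2n}\prod_{i=0}^{n-1}\frac{a^2-x_i^2}{1-x_i^2}<d^{2n}.\qquad∎$$

## 5. Proof of Theorem 3

The case $n=2$ is [3, Theorem 3]. Let $n\ge3$, keep the notation of §3, and suppose that $\Lambda<2^n$.

**The case $d\ge3$, $(d,n)\ne(3,3)$.** Take $\mathcal C_0=\mathcal C$. Choose $c$ with $G(c)=\gamma$, and put $x=(N-1)\gamma/2$. Since $|c-\xi(c)|\le4e^\gamma$, (4) gives $Q^*(c)\ge\sinh^2x$. Using (7) and $N\ge27$, we get
$$e^{2x}\le(1+2\sinh x)^2\le(\sqrt N+2)^2Q^*(c)<2NQ^*(c).$$
Applying (7) to the other critical points gives $\prod_cQ_c>e^{(N-1)\gamma}/(2d^s)$.

Put $a=\max(4d,4^{d-2})$. Then $P(\xi)\le ae^{(d-1)\gamma}$ for all $\xi\in Z$. For $\xi\notin S_0$ this follows from (6). For $\xi\in S_0$ the product has at most $d-2$ factors, each at most $4e^\gamma$.

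Also $s(d-1)\le N-1$, because $1+d+\dots+d^{n-1}\ge nd^{(n-1)/2}\ge nd$. Thus (8) implies
$$(d/2)^{N-s}<2(da)^s.\tag{15}$$

For $d\ge4$ and $n=3$, (15) is false, since $d/2\ge2$, $da\le2^{3(d-2)}$, and
$$N-s-1-3(d-2)s=(d-1)(d-4)^2\ge0.$$
For $d=3$ and $n=4$ it is false, since $(3/2)^{73}>7\cdot10^{12}>2\cdot36^8$. Replacing $n$ by $n+1$ at least doubles $N-s$ and at most doubles $s$. So (15) is false for all larger $n$ too.

For the two remaining cases we use two identities for the multipliers $\lambda$ of the fixed points of $p^m$:
$$\sum\frac1{\lambda-1}=0,\qquad\sum\lambda=d^m(d^m-1)+\tau^m.\tag{16}$$
The first is the index formula, valid when the fixed points are simple. The second is due to Eremenko and Levin [5, Lemma 1]; see also [3, Lemma 3]. It holds for all $m\ge1$, with $\tau$ depending only on $p$.

**The case $d=n=3$.** The three fixed points of $p$ have multipliers $|\lambda_i|<2$. For $m=1$, (16) gives $\sum(\lambda_i-1)^2=(\sum(\lambda_i-1))^2$ and $\sum\lambda_i=6+\tau$. Therefore $\sum\lambda_i^2=(\tau+4)^2+2$. Hence $|\tau|<4+\sqrt{14}$, and so $|\tau|^3<466$. But $m=3$ gives $|702+\tau^3|<27\cdot8$, so $|\tau|^3>486$. This is a contradiction.

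**The case $d=2$.** The two fixed point multipliers of a quadratic polynomial have sum $2$, so $\tau=0$. For $m=n$, (16) becomes $\sum(N-\lambda)=N$, and each term has positive real part.

By the index formula, some multiplier $\lambda_0$ has real part $b\le1$. The other multipliers satisfy $\sum\operatorname{Re}(N-\lambda)=b$. So $b>0$, and the corresponding $N-1$ numbers $\lambda-1$ lie in the half-plane $\operatorname{Re}z\ge N-1-b$.

Their harmonic mean lies in the same half-plane, because inversion maps it onto a convex set. By (16), this mean is $(N-1)(1-\lambda_0)$. Thus $(N-1)(1-b)\ge N-1-b$, that is, $(N-2)b\le0$. This is a contradiction. ∎

## 6. Proof of Theorem 4

### Part (a)

Let $V$ be the set of critical values, and assume without loss that $|V|=k$. Put $\delta(z)=\operatorname{dist}(z,V)$, $q(z)=p(z)-z$ and $\Lambda=\Lambda(p)$. The index formula shows that $\Lambda\ge1$.

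**Step 1: a derivative bound.** We claim that
$$|q'(z)|\lesssim\Lambda\qquad\text{if }z\notin V\text{ and }|q(z)|\le\delta(z)/10.\tag{17}$$
The branch of $p^{-1}$ sending $p(z)$ to $z$ is univalent on $B(p(z),0.9\,\delta(z))$. By Koebe's theorem, its derivative is at most $C_2/|p'(z)|$ in modulus on $\overline B(p(z),\delta(z)/2)$, with $C_2$ absolute. If $|p'(z)|\ge2C_2$, the branch maps this closed disc into itself. Then $p$ has a fixed point with multiplier of modulus at least $|p'(z)|/C_2$. This proves (17).

**Step 2: a measure.** Put $\eta=e^{-20}$ and
$$u=\log^+\frac{|q|}{\eta\delta},\qquad\Omega=\{z\notin V:u(z)=0\}.$$
Both $-\log\delta=\max_{v\in V}(-\log|z-v|)$ and $u$ are subharmonic on $\mathbb C\setminus V$. Let $\mu$ be the Riesz measure of $u$ there.

After adding $\sum_v\log|z-v|$, the two functions extend subharmonically to $\mathbb C$. By their growth at infinity, the extensions have total masses $k-1$ and $d-1+k$. Since $u\ge0$, the second has mass at most $1$ at each $v$. Thus $\mu(\mathbb C\setminus V)\ge d-1$. Off $\Omega\cup V$, the function $u+\log\delta$ is harmonic, so $\mu$ has mass at most $k-1$ there. Hence
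$$\mu(\Omega)\ge d-k.\tag{18}$$

**Step 3: a covering.** Call a disc *small* if it lies in $B(z,\delta(z)/10)$ for each of its points $z$. For $v\in V$ and $0\le a<b\le\infty$, call the annulus $\{z\ne v:a\le|z-v|\le b\}$ *free* if $V$ misses $\{e^{-20}a<|z-v|<e^{20}b\}$. We claim that $O(k)$ small discs and free annuli cover $\mathbb C\setminus V$.

Let $V_j=V$ for very negative $j$, and let $V_{j+1}$ be a maximal $2^{j+1}$-separated subset of $V_j$. Every point of $V$ is within $2^{j+1}$ of $V_j$. Therefore the sets
$$A(v,j)=\{z:2^{j+50}\le\delta(z)\le|z-v|\le2^{j+52}\},\qquad v\in V_j,$$
cover $\mathbb C\setminus V$. Each of them is covered by $O(1)$ small discs.

Call $(v,j)$ *crowded* if another point of $V_j$ lies in $B(v,2^{j+100})$. One of these two points then belongs to $V_j\setminus V_{j+100}$. A given point does so for at most $100$ values of $j$, and it is within $2^{j+100}$ of only $O(1)$ points of $V_j$. So there are $O(k)$ crowded pairs, and we cover their sets by small discs.

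If $(v,j)$ is not crowded, then $V$ misses $\{2^{j+1}<|z-v|<2^{j+99}\}$. So for fixed $v$, each maximal run of uncrowded $j$ is covered by one free annulus. There are $O(k)$ such runs in total, which proves the claim.

**Step 4: local mass bounds.** Let $z_0\in\Omega$ and $\delta_0=\delta(z_0)$. Put $z(\zeta)=z_0+\delta_0\zeta/30$. If $z_0$ lies in a free annulus centred at $v$, we may instead put $z(\zeta)=v+(z_0-v)e^\zeta$. In both cases, for $|\zeta|\le10$,
$$\delta(z(\zeta))\ge\tfrac12e^{-10}\delta_0,\qquad|z'(\zeta)|\lesssim\delta_0.$$

Let $h(\zeta)=q(z(\zeta))/(\eta\delta_0)$, so that $|h(0)|\le1$. Suppose that $|x|\le5$ and $|h(x)|>1$. A point $y$ of $\{|h|\le1\}$ nearest to $x$ satisfies $|y-x|\le5$, and (17) gives $|h'(y)|\lesssim\Lambda$. By Lemma 1, $\log|h(x)|\lesssim\Lambda$. Thus
$$u(z(\zeta))\lesssim\Lambda\qquad(|\zeta|\le5).$$

With the first choice of $z(\zeta)$, Jensen's formula gives $\mu(B(z_0,\delta_0/10))\lesssim\Lambda$. So each small disc meeting $\Omega$ has mass $O(\Lambda)$.

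Now take two points of $\Omega$ in a free annulus, at distances $r_1\le r_2$ from its centre $v$. The circular mean of $u$ about $v$ is nonnegative and convex in $\log r$ on $[r_1/e,er_2]$. By the second choice of $z(\zeta)$, it is $O(\Lambda)$ at both endpoints. Its one-sided slopes at $\log r_1$ and $\log r_2$ are therefore $O(\Lambda)$, and so
$$\mu(\{r_1\le|z-v|\le r_2\})\lesssim\Lambda.$$
By exhaustion, the part of $\Omega$ in each free annulus has mass $O(\Lambda)$.

Step 3 and (18) now give $d-k\lesssim k\Lambda$. Since $\Lambda\ge1$, this proves (a). ∎

### Part (b)

We use the rescalings of Fujimura and Taniguchi, as recalled in [8, §1]. Suppose that $\Lambda(p)\to1$ along a sequence with $\deg p=d$ and $\operatorname{cv}(p)\le k$. List the fixed points $\xi_1,\dots,\xi_d$ with multiplicity. Choose $\rho_l>0$ so that the largest modulus of a coefficient of degree at least $2$ in
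$$\bigl(p(\xi_l+\rho_lx)-\xi_l\bigr)/\rho_l$$
equals $1$. Along a subsequence, these polynomials converge to polynomials $P_l$ of degree at least $2$. By Hurwitz's theorem, no $P_l$ has a repelling fixed point.

We may assume that all ratios $|\xi_m-\xi_l|/\rho_l$ converge in $[0,\infty]$. If such a limit is finite, rescaling at $\xi_m$ by $\rho_l$ gives a limit conjugate to $P_l$, so $\rho_m\asymp\rho_l$. Finiteness of the limit is therefore an equivalence relation. By Hurwitz's theorem, the class of $l$ has $\deg P_l$ elements.

Each critical value of $P_l$ comes from a critical value $\xi_l+O(\rho_l)$ of $p$, and inequivalent indices give different critical values. Summing over one index in each class, we obtain
$$\sum\deg P_l=d>2k\ge2\sum\operatorname{cv}(P_l).$$
So $\deg P_l>2\operatorname{cv}(P_l)$ for some $l$. This contradicts [4, Proposition 4.1]. ∎

### Part (c)

Fix $k\ge2$, let $m\to\infty$, and put
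$$p(z)=K\int_0^z(1-t^k)^m\,dt,$$
with $K$ chosen so that $p(1)=1$. Bernoulli's inequality gives $1\le K\le2m^{1/k}$. The degree is $km+1$, and the critical values are the $k$-th roots of unity.

It suffices to consider a sequence of fixed points $z$ whose multipliers satisfy $|\lambda|\ge m$. By symmetry we may assume that $|\arg z|\le\pi/k$. Put $\zeta=z^k$ and $w=1-\zeta$, so that $\lambda=Kw^m$. Then $|w|^m\to\infty$. Hence $|w|>1$, $m|\zeta|\to\infty$, and $\epsilon:=w/(m\zeta)\to0$.

Integrate $p'$ from $z$ to $1$ along the path $t^k=\zeta+wy/m$, $0\le y\le m$, within the sector. This gives
$$1-z=\frac{\lambda w}{kmz^{k-1}}\int_0^m\Bigl(1-\frac ym\Bigr)^m(1+\epsilon y)^{1/k-1}\,dy.$$
The integral tends to $1$. Indeed, dominated convergence applies for $y\le1/(2|\epsilon|)$, and the remaining part is bounded by
$$|\epsilon|^{-1}\int_{1/2}^\infty e^{-x/|\epsilon|}\,|1-x|^{1/k-1}\,dx\to0.$$
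Thus
$$\frac\lambda m\sim\frac{k(1-z)z^{k-1}}{1-z^k}.$$

For fixed $k$, the right side is bounded in the sector. So $|w|^m=O_k(m)$, and eventually $|\zeta|\le3$. Then $k|1-z|\le3|\log\zeta|$ and $|z|^{k-1}\le3|\zeta|^{1/2}$. Since $|w|>1$,
$$|\lambda|/m\le(9+o(1))\,|\zeta|^{1/2}|\log\zeta|,$$
which is bounded by an absolute constant. Hence $\Lambda(p)\le Cm\le Cd/k$ for large $m$. ∎
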